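# A one-page proof of the Gorny–Varadhan fluctuation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorny and Varadhan proved a quartic limit law in the Curie–Weiss model of self-organized criticality. They assumed a fifth moment for the self-normalized sum, and a Gaussian moment for the sum itself. We obtain both results from one application of dominated convergence, with dominating function $1/(1+z^4/96)$, assuming only a fourth moment. The proof uses no large deviations and no splitting of the integral. As by-products, we confirm a conjecture of Gorny in every dimension and show that the fourth moment is necessary for the one-dimensional self-normalized limit law.

## 1. Introduction

Let $\rho\neq\delta_0$ be a symmetric probability measure on $\mathbb R$, with variance $\sigma^2$ and fourth moment $\mu_4$. In the model of Cerf and Gorny [1], the vector $(X_n^1,\dots,X_n^n)$ has law

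$$
\frac1{Z_n}\exp\left(\frac12\,\frac{(x_1+\dots+x_n)^2}{x_1^2+\dots+x_n^2}\right)\mathbf 1_{\{x_1^2+\dots+x_n^2>0\}}\prod_{i=1}^n d\rho(x_i),
$$

where $Z_n\in(0,e^{n/2}]$ is the normalizing constant. Put $S_n=\sum_i X_n^i$ and $T_n=\sum_i (X_n^i)^2$. We write $\Rightarrow$ for convergence in law.

**Theorem 1.** *Suppose that $\mu_4<\infty$. Let $\kappa=\mu_4/\sigma^4$, and let $\xi$ have density*

$$
(4\kappa/3)^{1/4}\,\Gamma(1/4)^{-1}\,e^{-\kappa z^4/12}.
$$

*Then $T_n/n\to\sigma^2$ in probability, and*

$$
\text{(a)}\quad \frac{S_n}{n^{1/4}\sqrt{T_n}}\Rightarrow\xi,
\qquad\qquad
\text{(b)}\quad \frac{S_n}{n^{3/4}}\Rightarrow\sigma\xi .
$$

### Previous results

Cerf and Gorny [1] proved (b) for a class of measures with a density, under the condition

$$
\int e^{vx^2}\,d\rho(x)<\infty\quad\text{for some }v>0. \tag{$*$}
$$

Gorny [4] replaced the density assumption by a Cramér condition. The strongest statements and the simplest proof known to me are those of Gorny and Varadhan [6]. Their Theorem 1 is (a) under a finite fifth moment, and their Theorem 2 is (b) under $(*)$.

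Gorny [5] later carried their proof over to $\mathbb R^d$, with the same moment assumptions. In the remark after his Theorem 1, he conjectured that a fourth moment suffices.

### What is new

Step 1 below is the starting point of [6], and we reprove it. It combines the Hubbard–Stratonovich transformation, as used by Ellis and Newman [3], with an average over signs. The simplification is in what follows that step.

| Task | Gorny–Varadhan [6] | This paper |
|---|---|---|
| Controlling the integral | An auxiliary function is bounded by compactness. Jensen's inequality gives a bound depending on $n$. The integral is cut at $\pm n^{1/4}$ and the two parts are treated separately. | One explicit bound, $1/(1+z^4/96)$, holds for all $n$ and $z$. |
| Finding the pointwise limit | The Taylor–Lagrange formula is used, with a global bound on a fifth derivative and a fifth moment. | The leading Taylor term at $0$ suffices. |
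| Proving $T_n/n\to\sigma^2$, for (b) | This is imported from [4]. It uses Cramér's theorem, Varadhan's lemma, a conditioning argument and $(*)$. | No separate proof is needed: $T_n/n$ is a second argument of the test function. |

The main idea is to bound each factor of a product by a rational function instead of an exponential. The function $e^{-y^2/2}\cosh y$ has no global bound of the form $e^{-cy^4}$ with $c>0$, which is why two regions appear in [6]. It does have a global bound of the form $1/(1+cy^4)$, and such bounds combine under multiplication.

Section 2 is the whole proof of Theorem 1. Beyond calculus, it uses only the strong law of large numbers, dominated convergence and Slutsky's lemma. Section 3 contains the two by-products.

## 2. Proof of Theorem 1

Let $Y_1,Y_2,\dots$ be independent with law $\rho$, and let $V_n=Y_1^2+\dots+Y_n^2$. Put $\varphi(y)=e^{-y^2/2}\cosh y$. On $\{V_n>0\}$ define

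$$
b_i=b_{i,n}=\frac{n^{1/4}Y_i}{\sqrt{V_n}},\qquad F_n(z)=\prod_{i=1}^n\varphi(zb_i),
$$

and note that $\sum_i b_i^2=\sqrt n$. On $\{V_n=0\}$ put $F_n=0$.

**Step 1: an identity.** Let $W$ be a standard normal variable independent of the spins, and put

$$
\zeta_n=n^{-1/4}\bigl(S_n/\sqrt{T_n}+W\bigr).
$$

Given a configuration with self-normalized sum $m$, the variable $\zeta_n$ has density $n^{1/4}(2\pi)^{-1/2}e^{-(n^{1/4}z-m)^2/2}$. The configuration itself has weight $e^{m^2/2}/Z_n$. For the configuration $(Y_1,\dots,Y_n)$ we have $n^{1/4}m=\sum_i b_i$, so

$$
e^{m^2/2}\,e^{-(n^{1/4}z-m)^2/2}=\prod_{i=1}^n e^{zb_i-z^2b_i^2/2}.
$$

Each of the $2^n$ sign changes of $(Y_1,\dots,Y_n)$ preserves its law and $V_n$. Averaging over them turns the product into $F_n(z)$. Hence, for bounded measurable $f:\mathbb R^2\to\mathbb R$,

$$
\frac{\sqrt{2\pi}\,Z_n}{n^{1/4}}\;\mathbb E f(\zeta_n,T_n/n)=\mathbb E\int_{\mathbb R} f(z,V_n/n)\,F_n(z)\,dz. \tag{1}
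$$

**Step 2: a bound.** Let $t=y^2/4$. Since $|\tanh u|\le|u|$ and $\cosh u\le e^{u^2/2}$,

$$
\cosh y=\bigl(1+\tanh^2(y/2)\bigr)\cosh^2(y/2)\le(1+t)e^t .
$$

The exponential series gives $(1+t)(1+t^2/6)\le e^t$. Therefore

$$
\varphi(y)\le(1+t)e^{-t}\le\frac1{1+t^2/6}=\frac1{1+y^4/96}. \tag{2}
$$

Now $\prod_i(1+a_i)\ge1+\sum_i a_i$ for $a_i\ge0$, and $\sum_i b_i^4\ge(\sum_i b_i^2)^2/n=1$ by Cauchy–Schwarz. So, on $\{V_n>0\}$,

$$
0\le F_n(z)\le\frac1{1+z^4\sum_i b_i^4/96}\le\frac1{1+z^4/96}. \tag{3}
$$

**Step 3: the limit.** Almost surely, $V_n/n\to\sigma^2>0$ and $\frac1n\sum_{i\le n}Y_i^4\to\mu_4$. The second limit forces $Y_n^4/n\to0$, and hence $\max_{i\le n}Y_i^4/n\to0$. Since $b_i^4=(Y_i^4/n)/(V_n/n)^2$, we get

$$
\sum_i b_i^4\to\kappa,\qquad \max_i|b_i|\to0 .
$$

As $\log\varphi(y)\sim-y^4/12$ when $y\to0$, it follows that, almost surely, $F_n(z)\to e^{-\kappa z^4/12}$ for every $z$.

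Take $f$ bounded and continuous, and divide (1) by the same identity for $f=1$. By (3), dominated convergence for $\mathbb P\otimes dz$ gives

$$
\mathbb E f(\zeta_n,T_n/n)\longrightarrow
\frac{\int f(z,\sigma^2)\,e^{-\kappa z^4/12}\,dz}{\int e^{-\kappa z^4/12}\,dz}.
$$

The substitution $u=\kappa z^4/12$ shows that the denominator is $(3/(4\kappa))^{1/4}\Gamma(1/4)$. Thus $(\zeta_n,T_n/n)\Rightarrow(\xi,\sigma^2)$, and in particular $T_n/n\to\sigma^2$ in probability. Since $n^{-1/4}W\to0$, Slutsky's lemma gives (a). Multiplying by $\sqrt{T_n/n}$ gives (b). $\qquad\blacksquare$

## 3. Two by-products

### 3.1 Gorny's conjecture in $\mathbb R^d$

Let $\rho$ be a symmetric probability measure on $\mathbb R^d$ with invertible covariance matrix $\Sigma$. For a configuration $(x_1,\dots,x_n)$ with $n\ge d$, put $S_n=\sum_i x_i$ and $T_n=\sum_i x_ix_i^{\mathsf T}$. The model of [5] has density

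$$
Z_n^{-1}\exp\bigl(\tfrac12|T_n^{-1/2}S_n|^2\bigr)\,\mathbf 1_{\{\det T_n>0\}}
$$

with respect to $\rho^{\otimes n}$. Write $M_4(z)=\int\langle z,x\rangle^4\,d\rho(x)$.

**Theorem 2.** *If $\int|x|^4\,d\rho(x)<\infty$, then $(S_n/n,T_n/n)\to(0,\Sigma)$ in probability. Moreover,*

$$
n^{-1/4}T_n^{-1/2}S_n\Rightarrow\xi,\qquad n^{-3/4}S_n\Rightarrow\Sigma^{1/2}\xi,
$$

*where $\xi$ has density proportional to $\exp\bigl(-M_4(\Sigma^{-1/2}z)/12\bigr)$.*

In [5], the self-normalized limit is proved under a fifth moment. The other conclusions are proved there under $(*)$ and the assumption that every linear hyperplane has mass less than $e^{-1/2}$.

*Proof.* We follow Section 2, with $W$ standard normal in $\mathbb R^d$ and $\zeta_n=n^{-1/4}(T_n^{-1/2}S_n+W)$. Put

$$
V_n=\sum_{i\le n} Y_iY_i^{\mathsf T},\qquad b_i=n^{1/4}V_n^{-1/2}Y_i,\qquad F_n(z)=\prod_{i=1}^n\varphi(\langle z,b_i\rangle),
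$$

with $F_n=0$ when $V_n$ is singular. Since $\sum_i\langle z,b_i\rangle^2=\sqrt n\,|z|^2$, Step 1 gives (1) with an integral over $\mathbb R^d$ and prefactor $(2\pi)^{d/2}n^{-d/4}Z_n$.

In Step 2, use Bernoulli's inequality $1+t\le(1+t/d)^d$ together with (2):

$$
\varphi(y)\le\bigl[(1+t/d)e^{-t/d}\bigr]^d\le\Bigl(1+\frac{y^4}{96d^2}\Bigr)^{-d}.
$$

By Cauchy–Schwarz, $\sum_i\langle z,b_i\rangle^4\ge|z|^4$. Hence $F_n(z)\le\bigl(1+|z|^4/(96d^2)\bigr)^{-d}$, which is integrable on $\mathbb R^d$.

In Step 3, almost surely $V_n/n\to\Sigma$ and $\max_{i\le n}|Y_i|^4/n\to0$, so $\max_i|b_i|\to0$. The coefficients of the polynomial $u\mapsto\frac1n\sum_i\langle u,Y_i\rangle^4$ converge almost surely to those of $M_4$. Therefore

$$
\sum_i\langle z,b_i\rangle^4=\frac1n\sum_i\bigl\langle (V_n/n)^{-1/2}z,Y_i\bigr\rangle^4\longrightarrow M_4(\Sigma^{-1/2}z).
$$

Dominated convergence gives $(\zeta_n,T_n/n)\Rightarrow(\xi,\Sigma)$, and Slutsky's lemma gives all the conclusions. $\qquad\blacksquare$

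### 3.2 The fourth moment is necessary

We return to $d=1$. The next statement shows that the sequence in (a) has a nondegenerate limit exactly when $\mu_4<\infty$. An analogous fourth-moment threshold is known for Curie–Weiss models with deterministic weights [2].

**Proposition 3.** *If $\rho$ is symmetric and $\mu_4=\infty$, then $S_n/(n^{1/4}\sqrt{T_n})\to0$ in probability.*

*Proof.* Steps 1 and 2 used no moment assumption. Put $R_n=(\sum_i b_i^4)^{-1/4}$ on $\{V_n>0\}$, and $R_n=0$ otherwise. Since $1\le\sum_i b_i^4\le n$ on $\{V_n>0\}$,

$$
R_n\le1,\qquad \mathbb E R_n\ge n^{-1/4}\,\mathbb P(Y_1\ne0). \tag{4}
$$

From $(\log\varphi)''(y)=-\tanh^2y\ge-y^2$ we get $\varphi(y)\ge e^{-y^4/12}$. Together with (3), this gives

$$
e^{-z^4/(12R_n^4)}\le F_n(z)\le 96R_n^4/z^4\qquad(V_n>0,\ z\neq0).
$$

By (1), for each $\delta>0$ there is therefore a constant $C_\delta$ such that

$$
\mathbb P(|\zeta_n|>\delta)\le C_\delta\,\frac{\mathbb E[R_n^4]}{\mathbb E R_n}. \tag{5}
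$$

Fix $\varepsilon>0$. Choose $L>0$ with $\mathbb P(|Y_1|>L)<\varepsilon^2$, and then $A$ with $\mathbb E\min(Y_1^4,A)>L^4/\varepsilon^2$. Put

$$
p_n=\frac1n\sum_{i\le n}\mathbf 1_{\{|Y_i|>L\}},\qquad H_n=\frac1n\sum_{i\le n}Y_i^4 .
$$

Apply Chebyshev's inequality to the averages of the bounded variables $\mathbf 1_{\{|Y_i|>L\}}$ and $\min(Y_i^4,A)$. It shows that, with probability $1-O(1/n)$, both $p_n\le\varepsilon^2$ and $H_n\ge L^4/\varepsilon^2$. On that event, Cauchy–Schwarz gives

$$
R_n^2=\frac{V_n/n}{\sqrt{H_n}}\le\frac{L^2+\sqrt{p_nH_n}}{\sqrt{H_n}}\le2\varepsilon .
$$

Thus $\mathbb E[R_n^4]\le(2\varepsilon)^{3/2}\,\mathbb E R_n+O(1/n)$. By (4) and (5),

$$
\limsup_{n\to\infty}\mathbb P(|\zeta_n|>\delta)\le C_\delta(2\varepsilon)^{3/2}.
$$

As $\varepsilon$ is arbitrary, $\zeta_n\to0$ in probability. The same then holds for $\zeta_n-n^{-1/4}W$. $\qquad\blacksquare$
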